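\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[utf8]{inputenc}
\DeclareMathOperator{\val}{val}

\begin{document}

\begin{center}
\Large\bf A short proof of the convergence theorem \\ for Dulac series solutions of an algebraic ODE
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{abstract}
We give a short elementary proof of the theorem of Gontsov and Goryuchkina on the convergence of formal
Dulac series solutions of an algebraic ordinary differential equation (ODE). Each term of the series is
measured by its supremum on a sector. After the usual Taylor reduction, one integration along a ray and one
induction bound the sum of these suprema. The same argument covers complex power exponents and yields an
explicit radius.
\end{abstract}

\section{Introduction}

Let $F(x,y_0,\ldots,y_n)$ be a polynomial with complex coefficients and let $\delta=x(d/dx)$. This note
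concerns the equation
\begin{equation}\label{ODE}
F(x,y,\delta y,\ldots,\delta^ny)=0
\end{equation}
and those of its formal solutions that are {\it Dulac series},
$$
\varphi=\sum_{k=0}^{\infty}p_k(\ln x)\,x^k,\qquad p_k\in{\mathbb C}[t].
$$

Series of this kind go back to H.\,Dulac's memoir on limit cycles \cite{Du}, and they occur among the formal
solutions of the Abel and Painlev\'e equations. R.\,Gontsov and I.\,Goryuchkina \cite{GG1} extended to them
the convergence condition that B.\,Malgrange \cite{Ma} had obtained for power series. Their result is the
following.
\medskip

{\bf Theorem 1.} {\it Suppose that $F(x,\Phi)=0$, where $\Phi=(\varphi,\delta\varphi,\ldots,\delta^n\varphi)$.
Suppose also that there are an integer $m\geqslant0$ and numbers $a_0,\ldots,a_n\in\mathbb C$, with
$a_n\ne0$, such that
$$
\frac{\partial F}{\partial y_j}(x,\Phi)=a_jx^m+b_j(\ln x)\,x^{m+1}+\ldots,\qquad
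b_j\in{\mathbb C}[t],\quad j=0,\ldots,n.
$$
Then $\varphi$ converges uniformly on every open sector with vertex $0$ and opening less than $2\pi$,
provided that the radius of the sector is small enough.}
\medskip

The proof in \cite{GG1} measures a polynomial $p_k$ by its coefficients. In that norm the size of $d/dt$
grows with the degree, so one first proves $\deg p_k=O(k)$, rescales the logarithm and estimates the inverses
of a sequence of matrices. One then constructs a majorant equation, and solves it by passing to Puiseux
series and applying the implicit function theorem. The extension \cite{GG3} to coefficients rational in
$\ln x$ also rests on degree bounds and a majorant equation. Malgrange's method, the implicit mapping theorem
in Banach spaces, has been carried over to exotic series in \cite{GG2} and to Dulac series solutions of
$q$-difference equations in \cite{GP}. There too a linear bound on pole orders or degrees is needed, together
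with the uniqueness of the formal solution. A convergence condition for equations with analytic coefficients
has been given by V.\,Samovol \cite{Sa}; we know that paper only from its abstract.

Here each term $p_k(\ln x)\,x^k$ is measured as a whole, by its supremum on the sector. In this norm the only
linear estimate we need, $\|f\|\leqslant\|(\delta+\ell)f\|/\ell$, does not depend on the degree, and it lets
us bound the given series directly. The proof uses no degree bound, no uniqueness statement, no majorant
equation and no implicit function or fixed point theorem.

The separate ingredients are known. The reduction in Lemma 1 is Malgrange's, as adapted in \cite{GG1}; we
include its proof. The integral in Lemma 2 is a standard tool for Fuchsian equations (see, for instance,
\cite{BG}). Terms of logarithmic series are estimated as functions on sectors, in combination with majorant
equations, by R.\,G\'erard, H.\,Tahara and H.\,Yamane \cite{GT}, \cite{TY}. The lower derivatives are absorbed
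by the highest one in \cite{GG2}, \cite{GG3}, and a choice of $\ell$ similar to (\ref{ell}) below is made in
\cite{GP}. What this note adds is the combination, which makes the remaining steps of those proofs
unnecessary for Theorem 1.

Section 2 contains the reduction and Section 3 two inequalities. Theorem 1 is deduced from them in Section 4,
where we also prove its version for complex exponents. Two examples are given in Section 5.

\section{The reduced equation}

For a Dulac series $f$ we write $f=\sum_kf_k$, where $f_k=P_k(\ln x)\,x^k$ is its {\it term of order} $k$.
The valuation $\val f$ is the least order of a non-zero term, and $\val0=+\infty$. The operator $\delta$ acts
termwise and sends a term of order $k$ to a term of order $k$.

Since $a_n\ne0$, we can fix an integer $\ell$ such that
\begin{equation}\label{ell}
\ell>m,\qquad \sigma:=|a_n|-\frac{|a_0|+\ldots+|a_{n-1}|}{\ell}>0.
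\end{equation}
Write $\varphi=\chi+x^{\ell}\psi$, where $\chi$ is the sum of the terms of order at most $\ell$, and put
$u_j=(\delta+\ell)^j\psi$. Then
\begin{equation}\label{split}
\delta^j\varphi=\delta^j\chi+x^{\ell}u_j,\qquad \val u_j>0,\qquad j=0,\ldots,n.
\end{equation}
For a multi-index $q=(q_0,\ldots,q_n)$ of non-negative integers we write $|q|=q_0+\ldots+q_n$ and
$u^q=u_0^{q_0}\cdots u_n^{q_n}$.
\medskip

{\bf Lemma 1.} {\it The series $u_0,\ldots,u_n$ satisfy a relation
\begin{equation}\label{red}
\sum_{j=0}^na_ju_j=\sum_qc_q\,u^q,
\end{equation}
in which the sum over $q$ is finite and each $c_q$ is a finite Dulac series with $\val c_q>0$.}
\medskip

{\bf Proof.} Put $X=(\chi,\delta\chi,\ldots,\delta^n\chi)$. By (\ref{split}) and Taylor's formula for the
polynomial $F$,
$$
0=F(x,\Phi)=\sum_qg_q\,u^q,\qquad
g_q=\frac{x^{\ell|q|}}{q!}\,\frac{\partial^{|q|}F}{\partial y^q}(x,X).
$$
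This sum is finite, and each $g_q$ is a finite Dulac series. We examine the coefficients in turn.
\begin{itemize}
\item If $|q|\geqslant2$, then $\val g_q\geqslant2\ell>m+\ell$.
\item The components of $\Phi-X$ have valuation greater than $\ell$, hence so does
$F_{y_j}(x,\Phi)-F_{y_j}(x,X)$. As $\ell>m$, the coefficient $x^{\ell}F_{y_j}(x,X)$ of $u_j$ equals
$a_jx^{m+\ell}$ plus a series of valuation greater than $m+\ell$.
\item Thus $\val g_q\geqslant m+\ell$ for all $q\ne0$. As $\val u_j>0$, the remaining coefficient
$g_0=-\sum_{q\ne0}g_qu^q$ has valuation greater than $m+\ell$.
\end{itemize}
Division by $x^{m+\ell}$ now gives (\ref{red}). {\hfill $\Box$}

\section{Two inequalities on a sector}

We work on the Riemann surface of the logarithm, in a sector
$$
S=\{x:\ 0<|x|<\rho,\ |\arg x|<\Theta\}
$$
with an arbitrary fixed $\Theta>0$. Any sector of radius $\rho$ as in Theorem 1, with any choice of a branch
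of $\ln x$, is contained in such an $S$.

Since $\arg x$ is bounded, a term of positive order is a bounded function on $S$, and its supremum tends to
$0$ as $\rho\to0$. For a Dulac series $f$ with $\val f>0$ we put
$$
\|f\|_N=\sum_{0<k\leqslant N}\ \sup_{x\in S}|f_k(x)|,\qquad N=0,1,2,\ldots,\infty.
$$
For $N<\infty$ this is a finite seminorm, whether or not $f$ converges, and $\|f\|_0=0$.
\medskip

{\bf Lemma 2.} {\it Let $f$, $c$ and $f^{(1)},\ldots,f^{(r)}$, $r\geqslant0$, be Dulac series of positive
valuation, and let $1\leqslant N<\infty$. Then
\begin{align}
\|f\|_N&\leqslant\frac1{\ell}\,\|(\delta+\ell)f\|_N,\label{int}\\
\|c\,f^{(1)}\cdots f^{(r)}\|_N&\leqslant
\|c\|_N\,\|f^{(1)}\|_{N-1}\cdots\|f^{(r)}\|_{N-1}.\label{prod}
\end{align}}

{\bf Proof.} Let $x\in S$ and $h_k=(\delta+\ell)f_k$. For $0<s\leqslant1$ the point $sx$ lies in $S$. The
function $s\mapsto s^{\ell}f_k(sx)$ has derivative $s^{\ell-1}h_k(sx)$ and tends to $0$ as $s\to0$. Hence
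$$
|f_k(x)|=\Bigl|\int_0^1s^{\ell-1}h_k(sx)\,ds\Bigr|\leqslant\frac1{\ell}\,\sup_S|h_k|,
$$
and summation over $k\leqslant N$ gives (\ref{int}).

The left-hand side of (\ref{prod}) is at most
$$
\sum_{k_0+k_1+\ldots+k_r\leqslant N}\ \sup_S|c_{k_0}|\;\sup_S|f^{(1)}_{k_1}|\cdots\sup_S|f^{(r)}_{k_r}|.
$$
In every non-zero summand $1\leqslant k_0\leqslant N$, and therefore $k_1,\ldots,k_r\leqslant N-1$. This
gives (\ref{prod}). {\hfill $\Box$}

\section{Proof of the convergence theorem}

The coefficients $c_q$ in (\ref{red}) do not depend on $\rho$. Together they have finitely many terms, all of
positive order. So for all sufficiently small $\rho$,
\begin{equation}\label{small}
\sum_q\|c_q\|_{\infty}\leqslant\sigma.
\end{equation}
For such $\rho$ we show by induction on $N$ that
\begin{equation}\label{bound}
\|u_j\|_N\leqslant1,\qquad j=0,\ldots,n.
\end{equation}
This is trivial for $N=0$. Let $N\geqslant1$ and assume it for $N-1$. Since $u_{j+1}=(\delta+\ell)u_j$ and
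$\ell\geqslant1$, inequality (\ref{int}) gives $\|u_j\|_N\leqslant\|u_n\|_N/\ell$ for all $j<n$. Using the
definition of $\sigma$, then (\ref{red}), and then (\ref{prod}) with the induction hypothesis, we obtain
$$
\sigma\,\|u_n\|_N\leqslant\Bigl\|\sum_{j=0}^na_ju_j\Bigr\|_N=\Bigl\|\sum_qc_q\,u^q\Bigr\|_N
\leqslant\sum_q\|c_q\|_N\leqslant\sigma.
$$
Thus $\|u_n\|_N\leqslant1$, and (\ref{bound}) follows for all $j$.

Letting $N\to\infty$ and recalling that $\varphi=\chi+x^{\ell}u_0$, we get
$$
\sum_{k>\ell}\ \sup_S|p_k(\ln x)\,x^k|\leqslant\rho^{\ell}\,\|u_0\|_{\infty}\leqslant\rho^{\ell}.
$$
By the Weierstrass test, $\varphi$ converges uniformly on $S$, which proves Theorem~1. {\hfill $\Box$}
\medskip

By (\ref{split}) and (\ref{bound}), the series $\delta\varphi,\ldots,\delta^n\varphi$ also converge absolutely
and uniformly on $S$, so the sum of $\varphi$ is a holomorphic solution of (\ref{ODE}) there.
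\medskip

{\bf Remark.} The following generalization is stated without proof at the end of Section 5 of the
December 2017 preprint of \cite{GG1}. {\it Theorem 1 remains true for a formal solution
$$
\varphi=\sum_{k=0}^{\infty}p_k(\ln x)\,x^{\lambda_k},\qquad
0\leqslant{\rm Re}\,\lambda_0\leqslant{\rm Re}\,\lambda_1\leqslant\ldots\to+\infty,
$$
with distinct exponents $\lambda_k\in\mathbb C$, under this hypothesis: there are
$\alpha,a_0,\ldots,a_n\in\mathbb C$, $a_n\ne0$, such that all exponents of the series
$F_{y_j}(x,\Phi)-a_jx^{\alpha}$, $j=0,\ldots,n$, have real part greater than ${\rm Re}\,\alpha$.}

The argument above proves it with the following changes. Terms are now indexed by their exponents $\lambda$,
and the order of $f_{\lambda}=P(\ln x)\,x^{\lambda}$ is ${\rm Re}\,\lambda$. Every series involved has only
finitely many terms below any given order. Put $m={\rm Re}\,\alpha\geqslant0$. The proof of Lemma 1 then holds
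with $x^{\alpha+\ell}$ in place of $x^{m+\ell}$. Since
$|x^{\lambda}|\leqslant|x|^{{\rm Re}\,\lambda}e^{\Theta|{\rm Im}\,\lambda|}$ on $S$, the supremum of a term
of positive order is still finite and tends to $0$ with $\rho$. Choose $\eta>0$ such that
$\val c_q\geqslant\eta$ for all $q$, and put
$$
\|f\|_N=\sum_{0<{\rm Re}\,\lambda\leqslant N\eta}\ \sup_S|f_{\lambda}|.
$$
Inequality (\ref{int}) holds as before. Inequality (\ref{prod}) holds whenever $\val c\geqslant\eta$, because
in a product of terms of total order at most $N\eta$ whose first factor has order at least $\eta$, the other
factors have order at most $(N-1)\eta$. We use (\ref{prod}) only for $c=c_q$, so the induction and the
conclusion are unchanged.

\section{Examples}

Condition (\ref{small}) involves only the first terms of $\varphi$, so it gives a radius that can be computed.
We illustrate this, and then show that the radius has to depend on $\Theta$.
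\medskip

{\bf Example 1.} In \cite{GG1} an Abel equation is transformed into
$$
y\,\delta y-y^2+x^2y+1=0.
$$
One of the formal solutions considered there is
$\varphi=1-x^2\ln x+\sum_{k\geqslant2}P_k(\ln x)\,x^{2k}$. For it $m=0$, $a_0=-2$ and $a_1=1$, so we may take
$\ell=3$ and $\sigma=1/3$. Relation (\ref{red}) reads
$$
u_1-2u_0=-x\ln^2x+(x^2\ln x)\,u_1+x^3u_0^2-x^3u_0u_1.
$$
Let $\Theta=\pi$ and $\rho=1/100$. The function $r(\ln^2r+\pi^2)$ is increasing, so on $S$
$$
|x\ln^2x|\leqslant\rho\,(\ln^2\rho+\pi^2)<0.311,\qquad
|x^2\ln x|=|x|^{3/2}\,|x\ln^2x|^{1/2}<10^{-3}.
$$
The left-hand side of (\ref{small}) is therefore at most $0.311+10^{-3}+2\cdot10^{-6}<1/3$. Hence $\varphi$
converges uniformly for $0<|x|<1/100$, $|\arg x|<\pi$. Moreover
$\|u_0\|_{\infty}\leqslant\|u_1\|_{\infty}/3\leqslant1/3$, so in this sector
$$
|\varphi(x)-1+x^2\ln x|\leqslant|x|^3/3.
$$

{\bf Example 2.} The equation $\delta y+y-(1+x)y^2=0$ has the solution
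$$
\frac1{1-x\ln x}=\sum_{k=0}^{\infty}(\ln x)^k\,x^k
$$
(a similar series serves as an example in \cite{GP}). Theorem 1 applies with $m=0$, $a_0=-1$ and $a_1=1$. The
series converges exactly where $|x\ln x|<1$, so convergence on $S$ forces $\rho\leqslant1/\Theta$. Thus every
finite opening is allowed, but in general no single radius serves for all openings.

\end{document}
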